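\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Singular values of Riesz transform commutators]{Singular values of Riesz transform commutators for Bessel and weighted elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R_k=\partial_kL^{-1/2}$, where $L=-w^{-1}\operatorname{div}(wA\nabla)$ acts on $\R^d$, a half-space or an orthant, $d\geq2$. The matrix $A$ is real, symmetric, elliptic and only measurable, and the weight $w$ is doubling and satisfies the $A_2$ condition away from the boundary. For every measurable $f$ we show that the $N$-th singular value of $[R_k,M_f]$ is comparable to the $K$-functional of $f$ between $\BMO$ and $\dot W^{1,d}$ at $N^{-1/d}$. We also prove an exact Weyl law, as an identity in $[0,\infty]$, with an explicit coefficient that does not depend on $w$. Both results hold for the Bessel--Riesz transforms with any real parameter $\lambda$.
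\end{abstract}

\tableofcontents

\section{Introduction and statement of main results}

\subsection{Background and our main results}
The commutator of a classical Riesz transform on $\R^d$ with the multiplication operator $M_f$ is bounded exactly when $f\in\BMO$ \cite{CRW}. Its membership in the Schatten--Lorentz classes was described by Janson--Wolff \cite{JW} and Rochberg--Semmes \cite{RS}. For $d\geq2$, the critical class $\cL_{d,\infty}$ corresponds to the Sobolev space $\dot W^{1,d}$ \cite{CST,LMSZ,Fr}, and Frank--Sukochev--Zanin \cite{FSZ} found the asymptotics of the singular values for symbols in that space.

Following the Schatten estimates in \cite{FLLX}, Fan--Li--Sukochev--Zanin \cite{FLSZ} considered the Bessel operator
$$\Delta_\lambda=-\sum_{j=1}^d\partial_j^2-\frac{2\lambda}{x_d}\partial_d\quad\text{on }L_2(\R^d_+,x_d^{2\lambda}dx),\qquad d=n+1\geq2,$$
and its Riesz transforms $R_{\lambda,k}=\partial_k\Delta_\lambda^{-1/2}$. For $\lambda>0$ and $f\in L_\infty\cap\dot W^{1,d}$ they proved that $t^{1/d}\mu(t,[R_{\lambda,k},M_f])$ converges to a constant $C_{n,\lambda}$ times an equivalent Sobolev seminorm of $f$. Their proof rests on an explicit formula for the kernel.

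Hyt\"onen \cite{H1,H2} has since characterised the class $\cL_{d,\infty}$ for Calder\'on--Zygmund commutators on metric spaces. This includes the Bessel case $\lambda>0$ with unbounded symbols. In \cite{H3} he showed for general singular integrals that, if the commutator belongs to $\cL_{d,\infty}$, then the lower and upper limits of $t^{1/d}\mu(t)$ are comparable to the Sobolev norm. As recorded there, the exact limit is known in only a few concrete models.

The aim of this paper is to obtain the exact limit, and the order of every individual singular value, with no hypothesis on $f$, no restriction on $\lambda$ and no smoothness of the coefficients. Let $d\geq2$ and $\Omega=\R^{d-d_0}\times(0,\infty)^{d_0}$, where $0\leq d_0\leq d$. A ball $B$ is called \emph{interior} if $4B\subset\Omega$. Weights on $\Omega$ are extended by zero, and $V(x,t)=w(B(x,t))$.

\begin{definition}\label{def}
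An \emph{admissible operator} is the self-adjoint operator $L$ on $\cH=L_2(\Omega,w\,dx)$ associated with the closure of the form $\int_\Omega A\nabla u\cdot\nabla\bar u\,w\,dx$ in one of the following cases.
\begin{enumerate}
\item[\rm(N)] The matrix $A$ is measurable, real, symmetric, bounded and uniformly elliptic. The weight satisfies $0<V(x,2t)\leq CV(x,t)<\infty$ for $x\in\overline\Omega$, $t>0$, and $\fint_Bw\cdot\fint_Bw^{-1}\leq C$ for interior balls $B$. The core is $C_c^\infty(\R^d)|_\Omega$.
\item[\rm(D)] $\Omega=\R^d_+$, $A=I$ and $w=x_d^{2\lambda}$ with $\lambda<\frac12$. The core is $C_c^\infty(\Omega)$.
\end{enumerate}
Its Riesz transforms are $R_k=\partial_kL^{-1/2}$, $1\leq k\leq d$.
\end{definition}

Case (N) contains all $A_2$ weights on $\R^d$ and all multi-parameter Bessel weights $\prod_jx_j^{2\lambda_j}$, $\lambda_j>-\frac12$. The operator $R_k$ need not be a Calder\'on--Zygmund operator: even for $w=1$, the Riesz transforms can be unbounded on $L_p$ for large $p$ \cite{AT}.

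For measurable $f:\Omega\to\mathbb C$, we define $[R_k,M_f]$ by the form $\av{R_k(fu),v}-\av{R_ku,\bar fv}$ on the domain of $M_f$. If this form is unbounded, we set $\mu(t,[R_k,M_f])=\infty$ for all $t$. Put
$$\cK(N,f)=\inf\big\{\|h\|_{\BMO(\Omega)}+N^{-1/d}\|\nabla g\|_{L_d(\Omega)}:\ f=g+h\big\}\in[0,\infty].$$
Both seminorms are taken with respect to Lebesgue measure. Our first result determines each singular value up to a constant factor.

\begin{theorem}\label{thmA}
Let $L$ be admissible and $1\leq k\leq d$. There is a constant $C$ such that for every measurable $f$ and every integer $N\geq1$,
$$C^{-1}\cK(N,f)\leq\mu(N-1,[R_k,M_f])\leq C\,\cK(N,f).$$
\end{theorem}

To our knowledge this is new even for the classical Riesz transforms. Our main result is the following Weyl law. Write $|\xi|_x=(A(x)\xi\cdot\xi)^{1/2}$ and
$$\sigma_f(x,\xi)=\nabla f(x)\cdot\nabla_\xi\frac{\xi_k}{|\xi|_x}=\frac{\partial_kf(x)}{|\xi|_x}-\frac{\xi_k\,A(x)\xi\cdot\nabla f(x)}{|\xi|_x^3}.$$

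\begin{theorem}\label{thmB}
Let $L$ be admissible and $1\leq k\leq d$. For every measurable $f$,
\begin{equation}\label{weyl}
\lim_{t\to\infty}t^{\frac1d}\mu(t,[R_k,M_f])=\frac1{2\pi}\Big(\frac1d\int_\Omega\int_{\mathbb S^{d-1}}|\sigma_f(x,\theta)|^d\,d\theta\,dx\Big)^{\frac1d},
\end{equation}
where the right-hand side is understood as $+\infty$ if $f\notin\dot W^{1,d}(\Omega)$. The limit is comparable to $\|\nabla f\|_{L_d(\Omega)}$.
\end{theorem}

For $\lambda>-\frac12$, let $\Delta_\lambda$ be defined by the Fourier--Bessel transform, as in \cite{FLSZ}. For $\lambda\leq-\frac12$, let it be the Friedrichs extension. Both are admissible (Section \ref{secL}), so we obtain the following.

\begin{coro}
Let $\lambda\in\R$. Theorem \ref{thmA} holds for $R_{\lambda,k}$, and for every measurable $f$,
$$\lim_{t\to\infty}t^{\frac1d}\mu(t,[R_{\lambda,k},M_f])=\frac1{2\pi d^{1/d}}\Big(\int_{\R^d_+}\int_{\mathbb S^{d-1}}|\partial_kf-\theta_k\,\theta\cdot\nabla f|^d\,d\theta\,dx\Big)^{\frac1d}$$
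in $[0,\infty]$. In particular, the constant $C_{n,\lambda}$ of \cite[Theorem 1.3]{FLSZ} does not depend on $\lambda$.
\end{coro}

Theorem \ref{thmB} has two further immediate consequences; see \cite{LSZ} for the passage from eigenvalue asymptotics to traces.

\begin{coro}
Let $L$ be admissible.
\begin{enumerate}[\rm(i)]
\item If $f\in\dot W^{1,d}(\Omega)$, then every continuous normalised trace on $\cL_{1,\infty}$ takes on $|[R_k,M_f]|^d$ the value $d^{-1}(2\pi)^{-d}\int_\Omega\int_{\mathbb S^{d-1}}|\sigma_f|^d$.
\item If $f$ is measurable and $\liminf_{t\to\infty}t^{1/d}\mu(t,[R_k,M_f])=0$, then $f$ is constant.
\end{enumerate}
\end{coro}

The analogue of (ii) in \cite{H3} also assumes that the upper limit is finite. On the other hand, the general kernels and metric spaces of \cite{H3} are not treated here. The restriction $d\geq2$ is necessary, since non-constant rational symbols have finite rank commutators with the Hilbert transform.

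\subsection{Strategy and organisation of our paper}
Section \ref{sec2} collects preliminaries. In Section \ref{sec3} we use finite propagation speed to split the commutator into trace class blocks. These replace the rank one nearly weakly orthonormal terms of \cite{RS}. Section \ref{sec4} proves the upper bound in Theorem \ref{thmA}.

Section \ref{sec5} proves the lower bound. We use the median method of \cite{LOR2}, which was applied to Schatten classes in \cite{FLL}. We can show that the kernel is non-degenerate only at certain points, but these turn out to fill a large connected set. A wavelet thresholding argument, related to that of \cite{CDPX}, then produces the decomposition $f=g+h$. As in \cite{H3}, the upper bound is used to complete the lower one.

Section \ref{sec6} proves Theorem \ref{thmB} by blowing up at Lebesgue points of the coefficients. For the eigenvalues of the elliptic operator itself, Weyl laws with measurable coefficients go back to Birman--Solomyak \cite{BS1}. The appendix contains a gradient estimate of Meyers type.

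\section{Preliminaries}\label{sec2}

\subsection{Notation}
Implicit constants may depend on the constants in Definition \ref{def}. They are not affected by dilations or by multiplying $w$ by a number. We fix $k$ and write $R=R_k$. The norm and inner product of $\cH$ are $\|\cdot\|$ and $\av{\cdot,\cdot}$, and $\mathcal M$ is the Hardy--Littlewood maximal operator.

Symbols are extended to $\R^d$ evenly in the last $d_0$ variables. This preserves the $\BMO$ and $\dot W^{1,d}$ seminorms up to constants. It suffices to test a commutator on a core of $M_f$, so the commutator is linear in $f$. We set
$$\osc_q(f,E)=\inf_c\Big(\fint_E|f-c|^qdx\Big)^{1/q},\qquad\av u_{q,B}=\Big(\fint_B|w^{1/2}u|^qdx\Big)^{1/q}.$$
Let $\cD$ be the family of dyadic cubes in $\Omega$. For $Q\in\cD$, let $Q^\sharp$ be the concentric ball of radius $C_0\ell(Q)$, with $C_0\geq d$ fixed in Section \ref{sec3}. An operator $X$ has \emph{propagation at most $t$} if $Xu$ is always supported within distance $t$ of the support of $u$.

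\subsection{Schatten class}
For a bounded operator $T$, let $\mu(t,T)=\inf\{\|T-F\|_\infty:\operatorname{rank}F\leq t\}$, and let $n(s,T)$ be the number of integers $i\geq0$ with $\mu(i,T)>s$. The Schatten and weak Schatten norms are $\|T\|_p$ and $\|T\|_{p,\infty}$. For operators, and for sequences indexed by cubes, put
$$\|T\|_{(N)}=\Big(\frac1N\sum_{i<N}\mu(i,T)^{\frac32}\Big)^{\frac23},\qquad\|a\|_{(N)}=\sup_{\#\Lambda\leq N}\Big(\frac1N\sum_{Q\in\Lambda}|a_Q|^{\frac32}\Big)^{\frac23}.$$
The exponent $\frac32$ is chosen to lie in $(1,d)$. In both cases $\|x\|_{(N)}$ is comparable to
\begin{equation}\label{split}
\inf\{N^{-2/3}\|x'\|_{3/2}+\|x''\|_\infty:\ x=x'+x''\}.
\end{equation}

Given $q_0\in(1,2)$, let $\mathcal B_Q$ be the convex, weakly closed set of operators $Z$ such that
$$\|Z\|_1\leq1,\qquad|\av{Zu,v}|\leq|Q|\av u_{q_0,Q^\sharp}\av v_{q_0,Q^\sharp}\quad(u,v\in\cH).$$
The following lemma is proved by the argument of Rochberg--Semmes \cite{RS}.

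\begin{lemma}\label{nwo}
Let $Z_Q\in\mathcal B_Q$ and $1<p<\infty$. Then $\sum_Qc_QZ_Q$ converges absolutely in the weak sense for $c\in\ell_{p,\infty}$, and
$$\Big\|\sum_Qc_QZ_Q\Big\|_{p,\infty}\lesssim\|c\|_{p,\infty},\qquad\big\|(\Tr(Z_Q^*T))_Q\big\|_{(N)}\lesssim\|T\|_{(N)}.$$
\end{lemma}

\begin{proof}
Let $\|c\|_{p,\infty}=1$ and $b_Q=|Q|^{-1}\sum_{P\subset Q}|c_P||P|$. The $j$-th generation below $Q$ defines a map of norm at most $2^{-jd/p}$ on $\ell_p$. By interpolation, $\|b\|_{p,\infty}\lesssim1$. Hence $\Lambda=\{Q:b_Q>CN^{-1/p}\}$ has at most $N$ elements, and the sum over $\Lambda$ has trace norm $\lesssim N^{1-1/p}$.

The numbers $|c_Q||Q|$, $Q\notin\Lambda$, form a Carleson sequence with constant $CN^{-1/p}$. Carleson's embedding theorem gives
$$\sum_{Q\notin\Lambda}|c_Q\av{Z_Qu,v}|\lesssim N^{-\frac1p}\int\big(\mathcal M|w^{\frac12}u|^{q_0}\cdot\mathcal M|w^{\frac12}v|^{q_0}\big)^{\frac1{q_0}}dx\lesssim N^{-\frac1p}\|u\|\|v\|.$$
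So the $N$-th singular value of the whole sum is $\lesssim N^{-1/p}$.

By real interpolation, $c\mapsto\sum c_QZ_Q$ maps $\ell_3$ to $\cL_3$. By duality, $T\mapsto(\Tr(Z_Q^*T))_Q$ maps $\cL_{3/2}$ to $\ell_{3/2}$. It also maps $\cL_\infty$ to $\ell_\infty$, and \eqref{split} gives the second estimate.
\end{proof}

\subsection{The operator $L$}\label{secL}
Since $w^{-1}$ is locally integrable in $\Omega$, the form is closable and its domain lies in $W^{1,1}_{\rm loc}(\Omega)$. Since $w(\Omega)=\infty$, $L$ is injective. We have $\|\nabla u\|\approx\|L^{1/2}u\|$, so $R$ is bounded. It commutes with complex conjugation.

Let $\lambda>-\frac12$. The Schwartz functions that are even in $x_d$ are mapped onto themselves by the Fourier--Bessel transform, so they form a core for $\Delta_\lambda$. Integration by parts shows that the operator of type (N) with $A=I$ and $w=x_d^{2\lambda}$ agrees with $\Delta_\lambda$ on them. The two self-adjoint operators therefore coincide.

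In case (D), put $\varrho=x_d^{1-2\lambda}$ and let $\widetilde L$ be the operator of type (N) with $A=I$ and weight $\widetilde w=\varrho^2w=x_d^{2-2\lambda}$. Since $\operatorname{div}(w\nabla\varrho)=0$, multiplication by $\varrho$ intertwines the two forms on $C_c^\infty(\Omega)$. This space is a form core for $\widetilde L$, because cutting off at height $\eps$ costs energy $O(\eps^{1-2\lambda})$. Hence
\begin{equation}\label{doob}
L=M_\varrho\widetilde LM_\varrho^{-1}.
\end{equation}

\begin{lemma}\label{weights}
There is $\rho>1$ such that on interior balls $B$ of radius $t$,
$$\Big(\fint_Bw^{\pm\rho}\Big)^{1/\rho}\lesssim\fint_Bw^{\pm1},\qquad\inf_c\int_B|u-c|^2w\lesssim t^2\int_B|\nabla u|^2w.$$
In case {\rm(N)}, the inequality for $w^{\rho}$ and the Poincar\'e inequality hold on all balls centred in $\overline\Omega$.
\end{lemma}

\begin{proof}
The interior statements are standard properties of $A_2$ weights; see \cite{FKS}. For a doubling measure, the Poincar\'e inequality passes from Whitney cubes to the convex sets $B\cap\Omega$ by chaining \cite{Chua}.

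Decompose $Q\in\cD$ into Whitney cubes $W$ relative to $\partial\Omega$. By doubling, those of side $2^{-j}\ell(Q)$ have total $w$-measure $\lesssim2^{-j\delta}w(Q)$ for some $\delta>0$. Thus
$$\int_Qw^\rho\lesssim\sum_Ww(W)\Big(\frac{w(Q)}{|W|}\Big)^{\rho-1}\lesssim w(Q)^\rho|Q|^{1-\rho}$$
as soon as $d(\rho-1)<\delta$.
\end{proof}

Let $\mathsf p_t(x,y)$ be the kernel of $e^{-tL}$ with respect to $w\,dx$.

\begin{lemma}\label{heat}
The operator $\cos(t\sqrt L)$ has propagation at most $C|t|$. There are $\alpha>0$ and $m\in\mathbb N$ such that the following holds whenever $x,y$ lie in an interior ball of radius at least $t$.
\begin{enumerate}[\rm(i)]
\item $e^{-C|x-y|^2/t^2}\lesssim V(y,t)\,\mathsf p_{t^2}(x,y)\lesssim e^{-c|x-y|^2/t^2}$.
\item $(1+t^2L)^{-m}u(y)=\av{u,\gamma_y}$ with real functions $\gamma_y\in\cH$ satisfying
$$\|\gamma_y\|\lesssim V(y,t)^{-\frac12},\qquad\|\gamma_x-\gamma_y\|\lesssim\Big(\frac{|x-y|}t\Big)^\alpha V(y,t)^{-\frac12}\quad\text{if }|x-y|\leq t.$$
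\end{enumerate}
In case {\rm(N)} these hold for all $x,y\in\Omega$ and $t>0$.
\end{lemma}

\begin{proof}
In case (N) we have a regular, strongly local Dirichlet form on $\overline\Omega$, whose intrinsic metric is equivalent to the Euclidean one. It satisfies the doubling and Poincar\'e conditions. By \cite{St}, the Davies--Gaffney estimate, the Gaussian bounds (i) and the parabolic H\"older estimate hold. The first of these implies finite propagation speed \cite{Si}. The other two give (ii) with $\mathsf p_{t^2}(y,\cdot)$ in place of $\gamma_y$. Now take
$$\gamma_y=\frac1{(m-1)!}\int_0^\infty e^{-s}s^{m-1}\mathsf p_{st^2}(y,\cdot)\,ds,$$
with $m$ large compared with the doubling exponent.

Case (D) follows from \eqref{doob}. Indeed, on an interior ball of radius $\ell$ we have $\varrho(x)\approx\varrho(y)$ and $|\nabla\varrho|\lesssim\varrho/\ell$.
\end{proof}

In particular, for every even Schwartz function $\psi$ and $y,t$ as in the lemma,
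\begin{equation}\label{point}
|\psi(t\sqrt L)u(y)|\lesssim_\psi V(y,t)^{-1/2}\|u\|.
\end{equation}

\section{A decomposition of the commutator}\label{sec3}

In this section we express the commutator as a sum of blocks from $\mathcal B_Q$. Fix a real even Schwartz function $\phi$ with compactly supported Fourier transform such that $1-\phi(\tau)=O(|\tau|^d)$ and $\int_0^\infty\phi^2=1$. One may take a dilate of $1-(1-\phi_0)^d$, where $\phi_0$ is real and even, $\widehat\phi_0\in C_c^\infty$ and $\phi_0(0)=1$. Put
$$P_t=\phi(t\sqrt L),\qquad\Theta_t=t\partial_kP_t,\qquad T_t=\Theta_tP_t.$$
By the spectral theorem, $P_t$ and $t\nabla P_t$ are uniformly bounded, and
\begin{equation}\label{repr}
R=\int_0^\infty T_t\frac{dt}t.
\end{equation}
The integral and its adjoint converge strongly. By Lemma \ref{heat} and Fourier inversion, $P_t$ and $t\nabla P_t$ have propagation at most $\kappa t$ for some $\kappa\geq1$.

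We say that $a$ is a \emph{majorant} of an operator $X$ on $\cH$ if $w^{1/2}|Xu|\leq a\|u\|$ almost everywhere for each $u$. In that case
\begin{equation}\label{maj}
\|X\|_2\leq\|a\|_{L_2(dx)},\qquad\|X^*v\|\leq\int a\,w^{1/2}|v|\,dx.
\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{meyers}
There is $r\in(2,2\rho]$ such that, for every ball $B$ of radius $t$, the operators $M_{\chi_B}P_t$ and $M_{\chi_B}t\nabla P_t$ have a majorant $a$ supported in $B$ with $(\fint_Ba^r)^{1/r}\lesssim|B|^{-1/2}$.
\end{lemma}

Together with finite propagation, this gives
\begin{equation}\label{local}
\av{P_tu}_{r,B}+\av{t\nabla P_tu}_{r,B}\lesssim\av u_{2,(1+\kappa)B}.
\end{equation}

\begin{lemma}\label{const}
\begin{enumerate}[\rm(i)]
\item If $\zeta$ belongs to the core and equals $1$ within distance $\kappa t$ of an open set $E\subset\Omega$, then $P_t\zeta=1$ on $E$.
\item If $B$ has radius $t$ and $g$ is in the form domain, then $\av{\nabla P_tg}_{r,B}\lesssim\av{\nabla g}_{2,CB}$.
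\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi(\tau)=(1-\phi(\tau))/\tau^2$ is integrable and has the same exponential type as $\phi$. So $\psi(t\sqrt L)$ has propagation at most $\kappa t$. For $v$ supported in $E$,
$$\av{\zeta-P_t\zeta,v}=t^2\av{A\nabla\zeta,\nabla\psi(t\sqrt L)v}=0.$$
This proves (i).

In case (N), and in case (D) when $(1+\kappa)B$ is interior, apply \eqref{local} to $g-c\zeta$ and use (i) and the Poincar\'e inequality. In the remaining case, apply \eqref{local} to $g$ and use
$$\int_0^b|g|^2x_d^{2\lambda}dx_d\lesssim b^2\int_0^b|\partial_dg|^2x_d^{2\lambda}dx_d,\qquad b=Ct.$$
This is Hardy's inequality, valid because $\lambda<\frac12$ and the functions in the core vanish near $x_d=0$.
\end{proof}

We now fix $C_0=10d\kappa$ and $q_0\in(r',2)$, and define $q<\infty$ by $1/q_0'=1/r+1/q$.

\begin{proposition}\label{blocks}
Let $f\in L_{q,\rm loc}(\R^d)$, $Q\in\cD$ and $\ell(Q)/2\leq t\leq\ell(Q)$. Then
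$$[T_t,M_f]M_{\chi_Q}\in C\osc_q(f,Q^\sharp)\,\mathcal B_Q.$$
\end{proposition}

\begin{proof}
Subtract a constant from $f$ so that $(\fint_{Q^\sharp}|f|^q)^{1/q}=\osc_q(f,Q^\sharp)$. By finite propagation, the operator equals $X_1Y_1^*-X_2Y_2^*$, where
$$X_1=M_{\chi_{Q^\sharp}}\Theta_t,\quad Y_1=M_{\bar f\chi_Q}P_t,\quad X_2=M_{f\chi_{Q^\sharp}}\Theta_t,\quad Y_2=M_{\chi_Q}P_t.$$
By Lemma \ref{meyers} and H\"older's inequality, all four operators have majorants supported in $Q^\sharp$. Their $L_{q_0'}$ averages are $\lesssim|Q|^{-1/2}$ for $X_1,Y_2$ and $\lesssim\osc_q(f,Q^\sharp)|Q|^{-1/2}$ for $Y_1,X_2$. The two conditions defining $\mathcal B_Q$ follow from the two estimates in \eqref{maj}.
\end{proof}

\section{Proof of the upper bound}\label{sec4}

We estimate the commutator separately for Sobolev symbols and for $\BMO$ symbols.

\begin{proposition}\label{sob}
If $g\in\dot W^{1,d}(\Omega)$, then $\|[R,M_g]\|_{d,\infty}\lesssim\|\nabla g\|_{L_d}$.
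\end{proposition}

\begin{proof}
By \eqref{repr}, Proposition \ref{blocks} and Lemma \ref{nwo}, it suffices to bound the $\ell_{d,\infty}$ norm of $(\osc_q(g,Q^\sharp))_Q$. For $p<d$ close to $d$, the Sobolev--Poincar\'e inequality gives $\osc_q(g,Q^\sharp)\lesssim\ell(Q)\inf_QG$, where $G=(\mathcal M|\nabla g|^p)^{1/p}$. Moreover,
$$\#\{Q:\ell(Q)\inf_QG>s\}\leq\int\sum_{Q\ni x,\ \ell(Q)>s/G(x)}|Q|^{-1}dx\lesssim s^{-d}\int G^d\lesssim s^{-d}\|\nabla g\|_{L_d}^d.\qedhere$$
\end{proof}

\begin{lemma}[{\cite[Theorem 3.14]{AM}}]\label{AM}
Let $S$ be a bounded sublinear operator on $L_2(\R^d)$, and let $\alpha_2>\alpha_1>1$. Suppose that
$$\Big(\fint_B|Su|^r\Big)^{1/r}\lesssim\Big(\fint_{\alpha_1B}|Su|^2\Big)^{1/2}+\inf_B(\mathcal M|u|^2)^{1/2}$$
for all balls $B$ and all bounded $u$ with compact support outside $\alpha_2B$. Then $S$ is bounded on $L_p(v\,dx)$ for $2<p<r$ and $v\in A_{p/2}\cap RH_{(r/p)'}$.
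\end{lemma}

The verification of this hypothesis below follows the method of \cite{ACDH}, and the last step is the conjugation argument of \cite{CRW}.

\begin{proposition}\label{bmo}
If $h\in\BMO(\Omega)$, then $\|[R,M_h]\|_\infty\lesssim\|h\|_{\BMO}$.
\end{proposition}

\begin{proof}
Regard $\cH$ as a subspace of $L_2(\R^d)$ through $u\mapsto w^{1/2}u$, and extend operators by zero on its complement. We check the hypothesis of Lemma \ref{AM} for $|\nabla L^{-1/2}|$ and $R^*$. Let $B$ have radius $\ell$, and let $u$ vanish on $\alpha_2B$ with $\alpha_2$ large. Lemma \ref{const}(ii), the density of the range of $L^{1/2}$, and \eqref{local} give
$$\av{\nabla L^{-1/2}P_\ell u}_{r,B}\lesssim\av{\nabla L^{-1/2}u}_{2,CB},\qquad\av{P_\ell R^*u}_{r,B}\lesssim\av{R^*u}_{2,CB}.$$
The remaining parts, $\nabla L^{-1/2}(1-P_\ell)u$ and $(1-P_\ell)R^*u$, are the integrals against $dt/t$ of
$$t\nabla P_t\,\big(P_t(1-P_\ell)\big)u\qquad\text{and}\qquad P_t\,\big(\Theta_t(1-P_\ell)\big)^*u.$$
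For $t\leq\ell$ these functions vanish on $B$. For $t>\ell$, the operators in parentheses have norm $\lesssim(\ell/t)^d$ and propagation at most $2\kappa t$. By \eqref{local} on the ball $(t/\ell)B$, the averages $\av\cdot_{r,B}$ of both functions are
$$\lesssim(t/\ell)^{d/r-d}\inf_B(\mathcal M|w^{1/2}u|^2)^{1/2}.$$
This is integrable against $dt/t$, so the hypothesis holds.

Fix $p\in(2,r)$. Let $h$ be real and bounded, with $\|h\|_{\BMO}\leq1$. By the John--Nirenberg inequality, the weights $e^{\tau h}$ lie uniformly in $A_{p/2}\cap RH_{(r/p)'}$ for $|\tau|$ small. Thus $e^{zh}Re^{-zh}$ and $e^{zh}R^*e^{-zh}$ are uniformly bounded on $L_p$ for small complex $z$. Cauchy's formula for the derivative at $z=0$ bounds $[R,M_h]$ on $L_p$ and on $L_{p'}$, hence on $L_2$. General $h$ is handled by taking real and imaginary parts and truncating.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thmA}]
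If $f=g+h$, then
$$\mu(N-1,[R,M_f])\leq N^{-1/d}\|[R,M_g]\|_{d,\infty}+\|[R,M_h]\|_\infty.$$
Apply Propositions \ref{sob} and \ref{bmo}.
\end{proof}

\section{Proof of the lower bound}\label{sec5}

Throughout this section $T=[R,M_f]$ is bounded. For a ball $B$, put
$$\tau(B)=\sup\big\{|\av{Tu,v}|:\ u,v\text{ supported in }B,\ \av u_{r,B},\av v_{r,B}\leq|B|^{-1/2}\big\}.$$
For $B=Q^\sharp$, the rank one operators $\av{\cdot,u}v$ belong to $C\mathcal B_Q$. Lemma \ref{nwo} therefore gives
\begin{equation}\label{tau}
\|(\tau(Q^\sharp))_Q\|_{(N)}\lesssim\|T\|_{(N)}.
\end{equation}
Since $R$ commutes with conjugation, $\tau$ does not increase when $f$ is replaced by its real or imaginary part. We may thus assume in Lemmas \ref{median} and \ref{connect} that $f$ is real.

\begin{lemma}\label{median}
There is $c_0>0$ such that for each $\delta\in(0,\frac1{10})$ there are $\eta\in(0,\delta)$ and $C_\delta$ with the following property. If $B=B(y_0,\ell)$, $100B\subset\Omega$ and
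\begin{equation}\label{good}
V(y_0,\delta\ell)\leq c_0\,\delta\,V(y_0,\ell),
\end{equation}
then $f$ is integrable on $\eta B$ and $\osc_1(f,\eta B)\leq C_\delta\,\tau(2B)$.
\end{lemma}

\begin{proof}
Normalise so that $\ell=1$ and $V(y_0,1)=1$. Take a smooth $\beta\geq0$ with $\int\beta\,dx=1$, supported in $B(y_0+3\delta e_k,\delta)$. Set $\zeta(x)=\int_0^1\beta(x-se_k)\,ds$, so that $\partial_k\zeta=\beta-\beta(\cdot-e_k)$. The support $E$ of $\zeta$ lies in $2B\setminus2\delta B$.

{\bf Step 1: non-degeneracy.} Let $u\geq0$ be bounded and supported in $\delta B$, with $\int uw=1$. We claim that
\begin{equation}\label{nondeg}
-\int Ru\cdot\zeta\,dx\geq1.
\end{equation}
Put $g_0=\int_0^1e^{-t^2L}u\,dt$ and $g_1=\int_1^be^{-t^2L}u\,dt$. The left-hand side of \eqref{nondeg} is the limit, as $b\to\infty$, of
$$\frac2{\sqrt\pi}\sum_{i=0,1}\int\beta(x)\big(g_i(x)-g_i(x+e_k)\big)\,dx.$$
Let $x\in\operatorname{supp}\beta$. Lemma \ref{heat}(i) for $t\in[\delta,2\delta]$ gives $g_0(x)\gtrsim\delta/V(y_0,\delta)\geq1/c_0$. The Gaussian upper bound and doubling give $g_0(x+e_k)\lesssim1$.

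By \eqref{point} and duality, $\|e^{-L/4}u\|\lesssim1$. The spectral theorem then gives $\|\nabla g_1\|\lesssim1$. With $P=P_{1/\kappa}$, it also gives $(1-P)g_1=e^{-L/4}Se^{-L/4}u$, where $\|S\|_\infty\lesssim1$. Hence $|(1-P)g_1|\lesssim1$ on $2B$ by \eqref{point}. Lemma \ref{const}(i), \eqref{point} and the Poincar\'e inequality show that, for a suitable constant $c$,
$$|Pg_1-c|\lesssim\|(g_1-c)\chi_{3B}\|\lesssim1\quad\text{on }2B.$$
Thus $|g_1(x)-g_1(x+e_k)|\lesssim1$. None of these constants depends on $\delta$ or $b$, so \eqref{nondeg} holds if $c_0$ is small.

{\bf Step 2: the kernel.} Let $t_0=\delta/(4\kappa)$ and $\Xi(s)=\int_s^\infty\phi^2$. If $u\in\cH$ is supported in $\delta B$, then $T_tu=0$ on $E$ for $t\leq t_0$. So on $E$,
$$Ru=R\,\Xi(t_0\sqrt L)u=S'(1+t_0^2L)^{-m}u,\qquad\|S'\|_\infty\lesssim1.$$
Take $\gamma_y$ from Lemma \ref{heat}(ii) with $t=t_0$, and put $K_y=-\chi_ES'\gamma_y$. These functions are real, and
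$$-Ru=\int K_y\,u(y)w(y)\,dy\quad\text{on }E.$$
Since $\int_{2B}w^{-1}\lesssim1$, we have $\|K_y-K_{y_0}\|_{L_1(dx)}\leq C_\delta|y-y_0|^\alpha$ for $|y-y_0|\leq t_0$. Letting $u$ concentrate at $y_0$ in \eqref{nondeg}, we see that the measure $\nu=\max(K_{y_0},0)\,dx$ has mass $a\geq1/\sup\zeta$. Choose $\eta$, depending only on $\delta$, so that
$$\|K_y-K_{y_0}\|_{L_1(dx)}\leq a/8,\qquad y\in\eta B.$$

{\bf Step 3: the median.} Let $c$ be a median of $f$ with respect to $\nu$. Let $G=\{y\in\eta B:c<f(y)\leq j\}$, and suppose that $|G|>0$. The function $\overline K=\fint_GK_y\,dy$ satisfies $\nu\{\overline K<0\}\leq a/8$. For large $j'$, the set
$$F=\{x\in E:\ K_{y_0}(x)>0,\ \overline K(x)\geq0,\ -j'\leq f(x)\leq c\}$$
therefore has $\nu(F)\geq a/4$. Hence $\int_FK_y\,dx\geq a/8$ for every $y\in\eta B$. With $u=w^{-1}\chi_G$ and $v=w^{-1}\chi_F$, we get
\begin{align*}
-\av{Tu,v}&=\int_G(f(y)-c)\int_FK_y\,dx\,dy+|G|\int_F(c-f)\overline K\,dx\\
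&\geq\frac a8\int_G(f-c)\,dy.
\end{align*}
By Lemma \ref{weights}, $\av u_{r,2B},\av v_{r,2B}\lesssim1$. Letting $j\to\infty$ gives $\int_{\eta B}(f-c)_+\leq C_\delta\tau(2B)$. The same argument applies to $-f$ with the median $-c$.
\end{proof}

Condition \eqref{good} may fail at some points. The next lemma shows that this can be tolerated when $d\geq2$.

\begin{lemma}\label{connect}
Let $f_j=\max(-j,\min(f,j))$ and $\omega_p(Q)=\osc_p(f_j,3Q\cap\Omega)$. For every small $\eps>0$ there is $C_\eps$ such that, for all $j$ and $Q\in\cD$,
$$\omega_1(Q)\leq C_\eps\tau(Q^\sharp)+C\eps^{1/2}\omega_2(Q).$$
\end{lemma}

\begin{proof}
Let $\ell(Q)=1$. Obtain a box $\Pi$ from $3Q\cap\Omega$ by moving every face inward by $\eps$. Put $\ell=\eps/100$. Cut $\Pi$ into $J^d$ congruent closed boxes $S$, and put $\delta=1/J$. By doubling on interior balls,
$$\frac{V(y,\delta\ell)}{V(y,\ell)}\leq C'_\eps\frac{w(S)}{w(\Pi)},\qquad y\in S,$$
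with $C'_\eps$ independent of $J$. Call $S$ \emph{bad} if $w(S)>c_0w(\Pi)/(C'_\eps J)$. Every point of any other box satisfies \eqref{good}. By Lemma \ref{weights},
$$\sum_Sw(S)^\rho|S|^{1-\rho}\leq\int_\Pi w^\rho\lesssim_\eps w(\Pi)^\rho.$$
So the number of bad boxes is $\lesssim_\eps J^{1-(d-1)(\rho-1)}$. Fix $J=J(\eps)$ so that it is at most $\eps J$.

In each coordinate direction, the boxes are arranged in $J$ slabs, at most $\eps J$ of which contain a bad box. Let $G$ be the union of all the other slabs, in all directions. Slabs in different directions meet and $d\geq2$, so $G$ is connected. Also $|(3Q\cap\Omega)\setminus G|\lesssim\eps$.

Cover $G$ by $O_\eps(1)$ balls $B(y_i,\eta\ell/4)$ with $y_i\in G$. Lemma \ref{median} bounds the oscillation of $f$, and hence that of $f_j$, on each $B(y_i,\eta\ell)$ by $C_\eps\tau(Q^\sharp)$. Since $G$ is connected, any two of these larger balls are joined by a chain in which neighbours overlap in a fixed proportion. Thus $\osc_1(f_j,G)\leq C_\eps\tau(Q^\sharp)$. By the Cauchy--Schwarz inequality, the part of $3Q\cap\Omega$ outside $G$ adds at most $C\eps^{1/2}\omega_2(Q)$.
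\end{proof}

\begin{proposition}\label{oscprop}
Let $\Gamma\geq1$. Then $f\in\BMO$, and for each $N\geq1$ at most $N$ dyadic cubes $Q$ of $\R^d$ satisfy $\osc_2(f,\Gamma Q)>C_\Gamma\|T\|_{(N)}$.
\end{proposition}

\begin{proof}
We may assume that $f$ is real. We first show that $\|\omega_2\|_{(N)}\lesssim\|\omega_1\|_{(N)}$. On a dyadic cube $Q'$ one has
$$\Big|f_j-\fint_{Q'}f_j\Big|\lesssim\sum_{P\in\mathcal S}\osc_1(f_j,P)\chi_P$$
for a sparse family $\mathcal S$ of dyadic subcubes \cite[Lemma 5.1]{LOR1}. Sparseness gives $\|\sum_{\mathcal S}\chi_P\|_{L_2}\lesssim|Q'|^{1/2}$. Apply this to the cubes $Q'$ of side $\ell(Q)$ that make up $3Q\cap\Omega$. If $\omega_1(P)\leq a_P+b$ for all $P$, with $a_P,b\geq0$, we obtain
$$\omega_2(Q)\lesssim b+\sum_{P\in\cD,\ P\subset3Q}(|P|/|Q|)^{1/2}a_P.$$
The $i$-th generation in this sum defines a map of norm $\lesssim2^{-id/2+id/3}$ on $\ell_{3/2}$. These norms are summable, and \eqref{split} proves the claim.

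Since $f_j$ is bounded, $\|\omega_2\|_{(N)}$ is finite. Lemma \ref{connect} with $\eps$ small and \eqref{tau} now give $\|\omega_2\|_{(N)}\lesssim\|T\|_{(N)}$. Letting $j\to\infty$, we get the same bound for $f$.

Finally, by reflection and chaining, $\osc_2(f,\Gamma Q)$ is bounded by a constant times a sum of boundedly many terms $\osc_2(f,3Q'\cap\Omega)$, $Q'\in\cD$. Each $Q'$ is used boundedly often. Hence $\|(\osc_2(f,\Gamma Q))_Q\|_{(N)}\lesssim_\Gamma\|T\|_{(N)}$, which gives both assertions.
\end{proof}

\begin{lemma}\label{wavelet}
There is $\Gamma=\Gamma(d)$ with the following property. Let $f\in\BMO(\R^d)$, and suppose that the set $\Lambda$ of dyadic cubes with $\osc_2(f,\Gamma Q)>s$ has at most $N$ elements. Then $f=g+h$ with $\|\nabla g\|_{L_d}\lesssim sN^{1/d}$ and $\|h\|_{\BMO}\lesssim s$.
\end{lemma}

\begin{proof}
Take a $C^1$ Daubechies basis in which the wavelets and the scaling function indexed by $Q$ are supported in $\gamma Q$. Put $\Gamma=3\gamma$. Let $\Delta_Q$ be the projection onto the wavelets indexed by $Q$. Let $E_j$ be the projection onto the scaling functions of generation $j$, that is, of side $2^{-j}$. Then $E_j1=1$ and $E_{j+1}-E_j=\sum_{\ell(Q)=2^{-j}}\Delta_Q$. Define
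$$g=\sum_{Q\in\Lambda}\Delta_Qf,\qquad h=f-g\in\BMO.$$

If $P\notin\Lambda$, Bessel's inequality gives $\sum_{Q\subset P}\|\Delta_Qf\|_{L_2}^2\lesssim s^2|P|$. Given a dyadic cube $Q_0$, sum this over its maximal subcubes $P\notin\Lambda$. This gives $\sum_{Q\subset Q_0}\|\Delta_Qh\|_{L_2}^2\lesssim s^2|Q_0|$. Hence $\|h\|_{\BMO}\lesssim s$ by the wavelet characterisation of $\BMO$ \cite[Chapter 5]{Me}.

Fix $x\in\bigcup_{Q\in\Lambda}\gamma Q$, and let $j^*$ be the largest generation of a cube $Q\in\Lambda$ with $x\in\gamma Q$. Call a generation \emph{full} if all its cubes $Q$ with $x\in\gamma Q$ belong to $\Lambda$. If $j$ is not full, some $Q\notin\Lambda$ of generation $j$ has $x\in\gamma Q$. Then $\Gamma Q$ contains the support of every basis function of generation $j$ or $j+1$ whose support contains $x$. Therefore
$$|\nabla E_jf(x)|+|\nabla E_{j+1}f(x)|+\sum_{\ell(Q')=2^{-j}}|\nabla\Delta_{Q'}f(x)|\lesssim s2^j.$$
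So such a generation contributes $O(s2^j)$ to $\nabla g(x)$. A maximal run $a\leq j<b$ of full generations contributes $\nabla E_bf(x)-\nabla E_af(x)$. This is $O(s2^b)$, because $a-1$ and $b$ are not full. Summing over the generations up to $j^*$, we get $|\nabla g(x)|\lesssim s2^{j^*}$. Thus $|\nabla g|^d\lesssim s^d\sum_{Q\in\Lambda}|Q|^{-1}\chi_{\gamma Q}$, and we integrate.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thmA}]
We may assume that $T$ is bounded. Proposition \ref{oscprop} and Lemma \ref{wavelet} give $\cK(N,f)\lesssim\|T\|_{(N)}<\infty$ for every $N$.

Let $J\in\mathbb N$. For $i<N$, the upper bound gives
$$\mu(i,T)\lesssim\cK(i+1,f)\leq\Big(\frac{JN}{i+1}\Big)^{1/d}\cK(JN,f).$$
For $i\geq N$ we use $\mu(i,T)\leq\mu(N-1,T)$. Since $\frac32<d$, it follows that
$$\cK(JN,f)\lesssim\|T\|_{(JN)}\lesssim J^{\frac1d-\frac23}\cK(JN,f)+\mu(N-1,T).$$
Fix $J$ so large that the first term can be absorbed. Then
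$$\cK(N,f)\leq J^{1/d}\cK(JN,f)\lesssim\mu(N-1,T).\qedhere$$
\end{proof}

\section{Proof of the spectral asymptotic}\label{sec6}

We first treat $f\in C_c^\infty(\R^d)|_\Omega$, and allow constants to depend on $f$. By finite propagation, the operators $[T_t,M_f]M_{\chi_Q}$ with $\ell(Q)/2\leq t\leq\ell(Q)$ have norm $\lesssim t$ and boundedly overlapping ranges. By Proposition \ref{blocks}, their trace norms are $\lesssim\min(t,t^{-d/q})$, and only $O(1+t^{-d})$ of them are non-zero. Hence
\begin{equation}\label{tails}
\int_0^b\|[T_t,M_f]\|_\infty\frac{dt}t\lesssim b,\qquad\int_b^\infty\|[T_t,M_f]\|_1\frac{dt}t\lesssim b^{1-d},\qquad0<b\leq1.
\end{equation}
For $J>1$ and $0<s<1/J$, put
$$Y_s=\frac1s\int_{s/J}^{Js}[T_t,M_f]\frac{dt}t,\qquad\sigma_{f,J}(x,\xi)=\nabla f(x)\cdot\nabla_\xi\Big(\xi_k\int_{1/J}^J\phi(t|\xi|_x)^2dt\Big).$$
The operator $Y_s$ has propagation at most $2\kappa Js$. By the block estimates above,
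\begin{equation}\label{Ybounds}
\|Y_s\|_\infty\leq C_J,\qquad\|Y_sM_{\chi_{B(x,bs)}}\|_1\leq C_{J,b}\qquad(x\in\R^d,\ b>0).
\end{equation}

Let $x_0\in\Omega$ be a Lebesgue point of $w$, $w^{-1}$ and $A$. Define an isometry $U_s:\cH\to L_2(\R^d)$ by
$$U_su(z)=s^{d/2}(w^{1/2}u)(x_0+sz),$$
and write $\widehat X=U_sXU_s^*$. Let $L_0=-\operatorname{div}(A(x_0)\nabla)$ on $\R^d$. Let $P_t^0,\Theta_t^0,T_t^0$ be the corresponding Fourier multipliers.

\begin{lemma}\label{blowup}
For every $t>0$ and every ball $B$, $\widehat{T_{ts}}M_{\chi_B}\to T_t^0M_{\chi_B}$ in operator norm as $s\to0$.
\end{lemma}

\begin{proof}
Normalise $w(x_0)=1$, and put $w_s=w(x_0+s\,\cdot)$ and $A_s=A(x_0+s\,\cdot)$, with $A=I$ outside $\Omega$. Then $w_s^{\pm1/2}\to1$ in $L_{2,\rm loc}$, and $A_s\to A(x_0)$ boundedly and locally in measure.

{\bf Step 1: strong convergence.} For $g\in L_2(\R^d)$, put
$$a_s=U_s(1+s^2L)^{-1}U_s^*g,\qquad b_s=U_ss\nabla(1+s^2L)^{-1}U_s^*g.$$
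On the rescaled domain, $w_s^{-1/2}b_s=\nabla(w_s^{-1/2}a_s)$. The resolvent equation gives
\begin{equation}\label{energy}
\|a_s\|_{L_2}^2+\|A_s^{1/2}b_s\|_{L_2}^2=\int g\,\bar a_s.
\end{equation}
For $\zeta\in C_c^\infty(\R^d)$ and small $s$, it also gives
$$\int(a_s\zeta+A_sb_s\cdot\nabla\zeta)w_s^{1/2}=\int g\zeta w_s^{1/2}.$$
Let $(a,b)$ be a weak limit point of $(a_s,b_s)$. Since $w_s^{-1/2}\to1$ in $L_{2,\rm loc}$, we have $b=\nabla a$. The last identity then yields $a=(1+L_0)^{-1}g$. Thus $(a,b)$ satisfies \eqref{energy} with $A(x_0)$ in place of $A_s$. So the left-hand side of \eqref{energy} converges to its value at $(a,b)$, and $(a_s,b_s)\to(a,b)$ strongly.

Both $P_{ts}$ and $(1+s^2L)P_{ts}$ are fixed continuous functions of $(1+s^2L)^{-1}$ that vanish at $0$. It follows that $\widehat{P_{ts}}\to P_t^0$ and $\widehat{\Theta_{ts}}\to\Theta_t^0$ strongly.

{\bf Step 2: compactness.} Let $g_s\to0$ weakly along a sequence, and put $v_s=\widehat{P_{ts}}g_s$. By Step 1 and self-adjointness, $v_s\to0$ weakly. The operators $s\nabla P_{ts}$ are uniformly bounded, so $w_s^{-1/2}v_s$ is bounded in $W^{1,1}(B)$. By Rellich's theorem it tends to $0$ in $L_1(B)$. Hence $v_s\to0$ in measure on $B$. By \eqref{local}, $v_s$ is bounded in $L_r(B)$ with $r>2$, so $v_s\to0$ in $L_2(B)$.

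Since $M_{\chi_B}P_t^0$ is compact, this and Step 1 imply that $M_{\chi_B}\widehat{P_{ts}}\to M_{\chi_B}P_t^0$ in norm. Take adjoints and multiply on the left by the strongly convergent family $\widehat{\Theta_{ts}}$. The limit is compact, so the product converges in norm.
\end{proof}

\begin{proposition}\label{szego}
If $F$ is continuous on $[0,\infty)$ and vanishes near $0$, then
$$\lim_{s\to0}s^d\Tr F(|Y_s|)=(2\pi)^{-d}\int_\Omega\int_{\R^d}F(|\sigma_{f,J}(x,\xi)|)\,d\xi\,dx.$$
\end{proposition}

\begin{proof}
By \eqref{Ybounds} and polynomial approximation of $F(\tau)/\tau^2$, it suffices to prove the formula for $F(\tau)=\tau^{2j}$, $j\geq1$. With $I_0=[0,1)^d$, Fubini's theorem gives
$$s^d\Tr|Y_s|^{2j}=\int_{\R^d}\Tr\big(M_{\chi_{x+sI_0}}|Y_s|^{2j}M_{\chi_{x+sI_0}}\big)\,dx.$$
The integrand is uniformly bounded by \eqref{Ybounds}, and it vanishes outside a fixed bounded set. For $x\notin\overline\Omega$ it vanishes when $s$ is small. It remains to find its limit at a Lebesgue point $x_0$ as above.

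The functions $f_s(z)=(f(x_0+sz)-f(x_0))/s$ tend locally uniformly to $\nabla f(x_0)\cdot z$. Moreover,
$$\widehat{Y_s}=\int_{1/J}^J[\widehat{T_{ts}},M_{f_s}]\frac{dt}t.$$
By Lemma \ref{blowup}, finite propagation and dominated convergence, $\widehat{Y_s}M_{\chi_B}\to Y_0M_{\chi_B}$ in norm for every ball $B$. Here
$$Y_0=\int_{1/J}^J[T_t^0,M_{\nabla f(x_0)\cdot z}]\frac{dt}t$$
is the Fourier multiplier with symbol $\sigma_{f,J}(x_0,\cdot)$. By \eqref{Ybounds} the operators $\widehat{Y_s}M_{\chi_B}$ are bounded in $\cL_1$, so they converge in $\cL_2$.

If $B$ is large, finite propagation allows us to replace $\widehat{Y_s}$ by $\widehat{Y_s}M_{\chi_B}$ in the operator $M_{\chi_{I_0}}|\widehat{Y_s}|^{2j}M_{\chi_{I_0}}$. Hence the integrand at $x_0$ tends to
$$\Tr\big(M_{\chi_{I_0}}|Y_0|^{2j}M_{\chi_{I_0}}\big)=(2\pi)^{-d}\int_{\R^d}|\sigma_{f,J}(x_0,\xi)|^{2j}d\xi.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
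Let $T=[R,M_f]$. Assume first that $f\in C_c^\infty(\R^d)|_\Omega$. By homogeneity in $\xi$,
$$(2\pi)^{-d}|\{(x,\xi):|\sigma_f|>\tau\}|=\tau^{-d}\Phi,\qquad\Phi:=\frac1{d(2\pi)^d}\int_\Omega\int_{\mathbb S^{d-1}}|\sigma_f|^d.$$
We have
$$\xi_k\int_{1/J}^J\phi(t|\xi|_x)^2dt=\frac{\xi_k}{|\xi|_x}\int_{|\xi|_x/J}^{J|\xi|_x}\phi^2.$$
Differentiating, we see that $\sigma_{f,J}\to\sigma_f$ for $\xi\neq0$ as $J\to\infty$, and that $|\sigma_{f,J}|\lesssim|\nabla f(x)|/|\xi|$ uniformly in $J$.

Let $\eps\in(0,\frac14)$. By \eqref{tails}, $s^{-1}T-Y_s$ is the sum of an operator of norm $O(1/J)$ and an operator of trace norm $O(J^{1-d}s^{-d})$. For $J$ large and $s<1/J$, Ky Fan's inequality gives
$$n(1+2\eps,Y_s)-\frac{CJ^{1-d}}{\eps s^d}\leq n(s,T)\leq n(1-2\eps,Y_s)+\frac{CJ^{1-d}}{\eps s^d}.$$
Apply Proposition \ref{szego} to continuous functions $F_\pm$ with
$$\chi_{(1+3\eps,\infty)}\leq F_-\leq\chi_{(1+2\eps,\infty)},\qquad\chi_{(1-2\eps,\infty)}\leq F_+\leq\chi_{(1-3\eps,\infty)}.$$
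Then let $J\to\infty$, using dominated convergence. The lower and upper limits of $s^dn(s,T)$ as $s\to0$ lie between $(1+3\eps)^{-d}\Phi$ and $(1-3\eps)^{-d}\Phi$. Hence $s^dn(s,T)\to\Phi$, which is equivalent to \eqref{weyl}.

Next, $C_c^\infty(\R^d)|_\Omega$ is dense in $\dot W^{1,d}(\Omega)$, and the right-hand side of \eqref{weyl} is a continuous seminorm on that space. The set of operators for which $\lim t^{1/d}\mu(t,\cdot)$ exists is closed in $\cL_{d,\infty}$, and the limit is continuous on it \cite[Section 11.6]{BS2}. Proposition \ref{sob} therefore extends \eqref{weyl} to all $f\in\dot W^{1,d}(\Omega)$.

Finally, let $f$ be measurable, and suppose that $a=\liminf_{t\to\infty}t^{1/d}\mu(t,T)$ is finite. By Theorem \ref{thmA}, along a sequence of $N\to\infty$ we can write $f=g_N+h_N$ with $\|\nabla g_N\|_{L_d}\lesssim a+o(1)$ and $\|h_N\|_{\BMO}\to0$. Then $\nabla g_N\to\nabla f$ in distributions. So $f\in\dot W^{1,d}(\Omega)$ and $\|\nabla f\|_{L_d}\lesssim a$. This proves \eqref{weyl} for $f\notin\dot W^{1,d}(\Omega)$ and, together with Proposition \ref{sob}, the last assertion.
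\end{proof}

\appendix
\section{Higher integrability of the gradient}

We prove Lemma \ref{meyers} by the Gehring argument used for Riesz transforms in \cite{AC}, applied here to vector-valued functions. By a covering argument, we may assume that $B=B(z,t)$ with $z\in\overline\Omega$.

\begin{proof}[Proof of Lemma \ref{meyers}]
{\bf Case (N).} Write $dw=w\,dx$. The space $(\overline\Omega,|\cdot|,dw)$ is complete, geodesic and doubling, and it supports a $(1,2)$-Poincar\'e inequality. By the Keith--Zhong theorem \cite{KZ} and the Sobolev--Poincar\'e inequality \cite{HK}, there is $p\in(1,2)$ such that
\begin{equation}\label{SP}
\Big(\fint_{B'}|U-U_{B'}|^2dw\Big)^{1/2}\lesssim\ell\Big(\fint_{B'}|\nabla U|^pdw\Big)^{1/p}
\end{equation}
for all balls $B'$ of radius $\ell$ centred in $\overline\Omega$. Here $U_{B'}$ is the $w$-mean. Applying \eqref{SP} to random sums $\sum_i\pm U_i$ and using the Kahane--Khintchine inequality, we get it for $\R^n$-valued $U$ with a constant independent of $n$.

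Let $(u_i)$ be a real orthonormal basis of $L_2((1+\kappa)B\cap\Omega,dw)$, and let $U=(P_tu_i)_{i\leq n}$. This function is supported in the closure of $(1+2\kappa)B$. By \eqref{point}, Bessel's inequality and doubling,
$$|U|+t^2|LU|\leq b:=CV(z,t)^{-1/2}.$$
Test the equation with $\zeta^2(U-U_{2B'})$, where $\zeta$ is a cut-off function between $B'$ and $2B'$. This gives Caccioppoli's inequality
\begin{equation}\label{cacc}
\fint_{B'}|\nabla U|^2dw\lesssim\ell^{-2}\fint_{2B'}|U-U_{2B'}|^2dw+b^2t^{-2}.
\end{equation}
By \eqref{SP}, the function $G=t|\nabla U|+b$ satisfies $(\fint_{B'}G^2dw)^{1/2}\lesssim(\fint_{2B'}G^pdw)^{1/p}$ for all $B'$. Gehring's lemma \cite[Theorem 3.22]{BB} gives $r_0>2$, independent of $n$ and $B$, such that
$$\Big(\fint_BG^{r_0}dw\Big)^{1/r_0}\lesssim\Big(\fint_{2B}G^2dw\Big)^{1/2}\lesssim b.$$
The last step uses \eqref{cacc} and $|U|\leq b$.

Let $G_\infty$ be the increasing limit of $G$ as $n\to\infty$. By finite propagation, $a=\chi_Bw^{1/2}G_\infty$ is a majorant of both operators. For $2<r<r_0$, H\"older's inequality gives
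$$\fint_Ba^rdx\leq\Big(\fint_BG_\infty^{r_0}w\,dx\Big)^{r/r_0}\Big(\fint_Bw^\vartheta dx\Big)^{1-r/r_0},\qquad\vartheta=\frac{r/2-r/r_0}{1-r/r_0}.$$
For $r$ close to $2$ we have $\vartheta\leq\rho$. By Lemma \ref{weights}, the right-hand side is then $\lesssim b^r(\fint_Bw\,dx)^{r/2}\approx|B|^{-r/2}$.

{\bf Case (D).} By \eqref{doob}, the majorants for $\widetilde L$ serve for $L$, except for the term in which the gradient falls on $\varrho$. We have $|\nabla\varrho|/\varrho\approx x_d^{-1}$ and $\widetilde w(B)\approx t^d(z_d+t)^{2-2\lambda}$. By \eqref{point} for $\widetilde L$, that term has the majorant
$$Ct^{1-d/2}(z_d+t)^{\lambda-1}x_d^{-\lambda}\chi_{B\cap\Omega}.$$
Since $\lambda<\frac12$, we may take $r>2$ with $\lambda r<1$. The $L_r$ average of this majorant over $B$ is then $\lesssim t^{1-d/2}(z_d+t)^{-1}\leq t^{-d/2}$.
\end{proof}

\end{document}
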